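\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ga}{\alpha}
\newcommand{\gl}{\lambda}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\toric}{\mathcal{V}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\shc}{\underline{\C}}
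\newcommand{\reg}{\mathrm{reg}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\title[Connected stabilizers]{Connected stabilizers, Lusztig sheaves, and the extended Springer resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=4pt \baselineskip=14pt

\begin{abstract}
Graham, Precup, and Russell proved that the direct image of the constant sheaf under the extended Springer resolution is the sum of the minimal cuspidal Lusztig sheaves, and that it contains every simple equivariant perverse sheaf attached to a Levi-regular nilpotent orbit. Their arguments go type by type, and the second depends on the explicit form of the generalized Springer correspondence. We give short uniform proofs of both theorems. The main point is that stabilizers in a toric variety are connected. For a Levi-regular nilpotent element, this yields a free orbit of the component group of its centralizer on the top-dimensional components of the extended Springer fiber.
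\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Let $\cn$ be the nilpotent cone of a simply connected semisimple group $G$ over $\C$, and let $Z$ be the center of $G$. Graham \cite{Graham} used a toric variety to construct a ramified cover $\tilde{\cm}$ of the Springer resolution $\tilde{\cn}$, with Galois group $Z$. The composite
\[
\psi: \tilde{\cm} \xrightarrow{\;\tilde{\eta}\;} \tilde{\cn} \xrightarrow{\;\mu\;} \cn
\]
is called the extended Springer resolution. The two main theorems of Graham, Precup, and Russell in \cite{GPR26} relate $\psi$ to the generalized Springer correspondence. In this paper we prove both without any case analysis.

To state them, we recall some history. Borho and MacPherson \cite{BM81} obtained the Springer correspondence \cite{Springer} by decomposing $\mu_* \shc_{\tilde{\cn}}[\dim \cn]$ into simple perverse sheaves $IC(\overline{\co},\cl)$, where $\co$ is a nilpotent orbit and $\cl$ is an irreducible equivariant local system on $\co$. In general some pairs $(\co,\cl)$ are missed. Lusztig \cite{Lu84} accounted for all of them by attaching a semisimple perverse sheaf $\A_{\vc}$ to each cuspidal datum $\vc$. For each character $\chi$ of $Z$ there is a minimal cuspidal datum $\vc_\chi$ with central character $\chi$ (see \cite{AHJR3} and Section~\ref{ss.minimal}). The first theorem identifies the Lusztig sheaves which come from $\psi$.

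\begin{Thm}[{\cite[Theorem 1.1]{GPR26}}] \label{t:main1}
There is an isomorphism
\[
\psi_* \shc_{\tilde{\cm}}[\dim \cn] \cong \bigoplus_{\chi \in \hat{Z}} \A_{\vc_{\chi}}.
\]
\end{Thm}

The type $A$ case is the main result of \cite{GPR23}, and the link with minimal cuspidal data is credited in \cite{GPR26} to Henderson. We keep the outline used in those papers, which is to decompose $\tilde{\eta}_*\shc$ under $Z$ and push each summand to a partial Springer resolution. In \cite{GPR26} the relevant Levi subgroup is found by a coordinate computation in each type, and is then matched with a table of Bonnaf\'e \cite{Bonnafe}. We replace the computations and the table by one observation: the stabilizer of a point of Graham's toric variety in the maximal torus is the connected center of a Levi subgroup (Lemma~\ref{l:stabilizer}). We also prove directly the sheaf-theoretic steps which \cite{GPR26} quotes from \cite{GPR23}.

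A nilpotent orbit is \emph{Levi-regular} if it contains a regular nilpotent element of some Levi subalgebra.

\begin{Thm}[{\cite[Theorem 1.2]{GPR26}}] \label{t:main2}
Let $\co$ be a Levi-regular orbit and $\cl$ an irreducible $G$-equivariant local system on $\co$. Then $IC(\overline{\co}, \cl)$ is a direct summand of $\psi_* \shc_{\tilde{\cm}}[\dim \cn]$. Its multiplicity is the dimension of the representation which the generalized Springer correspondence assigns to $(\co,\cl)$.
\end{Thm}

In type $A$, the occurrence of these summands is due to Russell \cite{Russell}. The general proof in \cite{GPR26} uses the partitions of the Levi-regular orbits, Lusztig's symbols, the results of Lusztig--Spaltenstein \cite{LS} on spin groups, and the classification of cuspidal data for exceptional groups. We need none of these. Given $e \in \co$, we write down one point of $\psi^{-1}(e)$ whose stabilizer is connected and whose orbit under the centralizer of $e$ has the same dimension as $\psi^{-1}(e)$. The top cohomology of $\psi^{-1}(e)$ then contains the regular representation of the component group of the centralizer, and the theorem follows. The combinatorial method of \cite{GPR26} also determines, in classical types, exactly which orbits satisfy the conclusion of Theorem~\ref{t:main2}; we do not revisit that supplementary result.

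Our argument for Theorem~\ref{t:main2} has two precedents. The components of $\psi^{-1}(e)$ that we use lie over components of the Springer fiber known in type $A$ as Bala--Carter components (see \cite{Fresse}). The idea of producing top-degree cohomology from an orbit of maximal dimension with connected stabilizer appears in Lusztig's proof that cuspidal orbits are distinguished \cite[2.8--2.9]{Lu84}. Achar, Henderson, Juteau, and Riche used the same idea to show that the Levi subgroup in the cuspidal datum of $(\co,\cl)$ is conjugate to a subgroup of any Levi subgroup whose Lie algebra meets $\co$ (see \cite[Prop.~2.7]{AHJR2} and \cite[\S 2.2]{AHJR3}).

Section~\ref{sec.notation} gives the definitions and lists the standard results we use. Section~\ref{sec.toric} computes stabilizers in the toric variety. Theorems~\ref{t:main1} and~\ref{t:main2} are proved in Sections~\ref{sec.Lusztig} and~\ref{sec.Levi}.

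\section{Background and notation}\label{sec.notation}

Fix a Borel subgroup $B = TU$ of $G$, with maximal torus $T$ and unipotent radical $U$. Put $n = \dim T$ and $d = \dim \cn$. Lie algebras are written in fraktur. For an algebraic group $H$, we write $H_0$ for the identity component and $H^x$ for the stabilizer of a point $x$. Sheaves have complex coefficients and are taken in the classical topology, and direct images are derived. If $Z$ acts trivially on a variety, an equivariant sheaf on it has \emph{central character} $\chi \in \hat{Z}$ when $Z$ acts on its stalks by $\chi$.

Let $\Delta$ be the set of simple roots, $\cq$ the root lattice, and $\cp$ the character lattice of $T$, so that $\hat{Z} = \cp/\cq$. The function on $T$ given by $\gl \in \cp$ is $e^\gl$. Choose root vectors $X_\ga$, and for $x = \sum_{\ga > 0} x_\ga X_\ga \in \fu$ set
\[
I(x) = \{ \ga \in \Delta \mid x_\ga \neq 0 \}.
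\]
This set depends only on the $B$-orbit of $x$. For $I \subseteq \Delta$, let $L_I$ be the standard Levi subgroup with simple roots $I$, and put
\[
S_I = Z(L_I)_0, \qquad \cp_I = \cp \cap \QQ I.
\]
The center $Z(L_I)$ is the annihilator in $T$ of $\Z I$, and $\cp_I$ is the saturation of $\Z I$ in $\cp$. Hence $S_I \subseteq T$ and $\cp_I \subseteq \cp$ are annihilators of each other.

\subsection{The extended Springer resolution}
The Springer resolution is the proper map $\mu: \tilde{\cn} = G \times^B \fu \to \cn$ sending $[g,x]$ to $g \cdot x$. Let $\Lambda = \cp \cap \QQ_{\geq 0} \Delta$ and $\toric = \operatorname{Spec} \C[\Lambda]$. A point of the toric variety $\toric$ is a monoid homomorphism $v: \Lambda \to (\C,\cdot)$. The group $B$ acts on $\toric$, with $U$ acting trivially and $(tv)(\gl) = e^{\gl}(t) v(\gl)$ for $t \in T$. The fiber product of $\toric$ and $\fu$ over $\fu/[\fu,\fu] = \C^\Delta$ is
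\[
\tilde{\fu} = \{ (v,x) \in \toric \times \fu \mid v(\ga) = x_\ga \text{ for all } \ga \in \Delta \}.
\]
By definition, $\tilde{\cm} = G \times^B \tilde{\fu}$, the map $\tilde{\eta}: \tilde{\cm} \to \tilde{\cn}$ forgets $v$, and $\psi = \mu \circ \tilde{\eta}$.

By \cite[\S 2.2]{Fulton}, the map $\toric \to \C^\Delta$ is the quotient by $Z$, and $\toric$ is itself a quotient of $\C^n$ by a finite group. Since $\tilde{\fu} \cong \toric \times [\fu,\fu]$ as a variety, it follows that $\tilde{\eta}$ is the quotient by $Z \subset G$, and that $\tilde{\cm}$ is an irreducible rational homology manifold of complex dimension $d$.

\subsection{Regular elements and semismall maps}
For $e \in \cn$, put $A(e) = G^e/G^e_0$ and $d_e = \frac{1}{2}(\dim G^e - n)$. Equivariant local systems $\cl$ on $G \cdot e$ correspond to representations $\cl_e$ of $A(e)$. We use the following classical facts. For the first two, see \cite{Kostant} and \cite[\S\S 3.2--3.3]{CG}.
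\begin{enumerate}
\item[(F1)] Let $L = L_I$, with nilpotent cone $\cn_L$. The regular nilpotent elements of $\fl$ form a dense open orbit $\co_L^{\reg} \subseteq \cn_L$, over which the Springer resolution of $L$ is an isomorphism. An element $x \in \fu \cap \fl$ lies in $\co_L^{\reg}$ if and only if $I(x) = I$. In that case $L^x = Z(L) \times (U \cap L)^x$ has dimension $n$ and component group $Z(L)/Z(L)_0$.
\item[(F2)] We have $\dim \mu^{-1}(e) = d_e$. As $\tilde{\eta}$ is finite and surjective, also $\dim \psi^{-1}(e) = d_e$.
\item[(F3)] If $\cl$ is an irreducible equivariant local system on $\co = G \cdot e$, then the multiplicity of $IC(\overline{\co},\cl)$ as a summand of $\psi_*\shc_{\tilde{\cm}}[d]$ equals the multiplicity of $\cl_e$ in the $A(e)$-module $H^{2d_e}(\psi^{-1}(e))$.
\end{enumerate}
Fact (F3) is the Borho--MacPherson form of the decomposition theorem \cite[\S 1]{BM83}. It holds for every proper equivariant semismall map from a $d$-dimensional rational homology manifold onto $\cn$. The map $\psi$ is semismall by (F2), since $2d_e$ is the codimension of $\co$ in $\cn$.

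\subsection{Lusztig sheaves}\label{ss.Lusztig}
A cuspidal datum $\vc = (L,\co_L,\cl^L)$ consists of a Levi subgroup, a nilpotent $L$-orbit, and an irreducible equivariant local system on it, such that all proper parabolic restrictions of $IC(\overline{\co}_L,\cl^L)$ vanish. Take $L$ to be standard, and let $P = LU_P \supseteq B$ be the corresponding parabolic subgroup. The pullback of $\cl^L$ to $\co_L + \fu_P$ is $P$-equivariant. It therefore induces a $G$-equivariant local system $\dot{\cl}^L$ on $G \times^P (\co_L + \fu_P)$, with the same rank and central character as $\cl^L$. The \emph{Lusztig sheaf} of $\vc$ is
\begin{equation}\label{e:Lusztig}
\A_{\vc} = (\mu_P)_* \, IC\big(G \times^P (\overline{\co}_L + \fu_P), \dot{\cl}^L\big), \qquad \mu_P([g,x]) = g \cdot x.
\end{equation}
This agrees with the definition in \cite{GPR23,GPR26}, because forming $IC$ commutes with smooth pullback, up to shift.

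Lusztig proved that each simple equivariant perverse sheaf $IC(\overline{\co},\cl)$ on $\cn$ is a summand of $\A_\vc$ for exactly one $\vc$ up to conjugacy, and that its multiplicity space is an irreducible representation of $N_G(L)/L$ \cite[Theorems 6.5 and 9.2]{Lu84}. This is the representation assigned to $(\co,\cl)$ by the generalized Springer correspondence. We need this result only to interpret the last sentence of Theorem~\ref{t:main2}.

\section{Stabilizers in the toric variety $\toric$}\label{sec.toric}

The following lemma is an instance of the usual description of torus orbits in a toric variety \cite[\S 3.1]{Fulton}. Both theorems depend on it.

\begin{Lem}\label{l:stabilizer}
If $(v,x) \in \tilde{\fu}$ and $I = I(x)$, then $T^v = S_I$.
\end{Lem}

\begin{proof}
Let $\gl \in \Lambda$, and choose an integer $k>0$ such that $k\gl = \sum_{\ga \in \Delta} k_\ga \ga$ with all $k_\ga \in \Z_{\geq 0}$. Then $v(\gl)^k = \prod_{\ga \in \Delta} x_\ga^{k_\ga}$, so $v(\gl) \neq 0$ if and only if $\gl \in \cp_I$. Thus $T^v$ is the annihilator of $\Lambda \cap \cp_I$. This monoid generates the group $\cp_I$, since adding a large multiple of $\sum_{\ga \in I} \ga$ moves any element of $\cp_I$ into it. Hence $T^v$ is the annihilator of $\cp_I$, which is $S_I$.
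\end{proof}

Given $\chi \in \hat{Z} = \cp/\cq$, choose a representative $\sum_{\ga \in \Delta} a_\ga \ga \in \cp$ and set
\[
\Delta_\chi = \{ \ga \in \Delta \mid a_\ga \notin \Z \}.
\]
This does not depend on the representative, and $\Delta_{\chi^{-1}} = \Delta_\chi$. The next lemma is equivalent to \cite[Lemma 2.1]{GPR26}.

\begin{Lem}\label{l:character}
The character $\chi$ is trivial on $Z \cap S_I$ if and only if $\Delta_\chi \subseteq I$.
\end{Lem}

\begin{proof}
The annihilator of $Z \cap S_I$ in $\cp$ is $\cq + \cp_I$. A weight lies in this subgroup exactly when its coefficients at the simple roots outside $I$ are integers.
\end{proof}

\section{Lusztig sheaves and the direct image of the constant sheaf}\label{sec.Lusztig}

\subsection{The datum $\vc_\chi$}\label{ss.minimal}
We recall the definition of $\vc_\chi = (L, \co_L^{\reg}, \cl^L)$ from \cite[Prop.~5.1]{AHJR3}; see also \cite[\S 4.1]{GPR26}. For every Levi subgroup $M$, the group $Z(M)/Z$ is connected, so $Z$ surjects onto $Z(M)/Z(M)_0$. The subgroup $L$ is the smallest Levi subgroup $M$, up to conjugacy, such that $\chi$ factors through this surjection, that is, such that $\chi$ is trivial on $Z \cap Z(M)_0$. By (F1) there is then a unique equivariant local system of rank one on $\co_L^{\reg}$ with central character $\chi$, and this is $\cl^L$.

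The group $Z \cap Z(M)_0$ is unchanged when $M$ is conjugated, and every $M$ is conjugate to some $L_I$. Lemma~\ref{l:character} therefore shows that we may take
\begin{equation}\label{e:Levi}
L = L_{\Delta_\chi}.
\end{equation}

\begin{Rem}
For completeness, here is the usual reason that $\vc_\chi$ is cuspidal. If $M$ is a proper Levi subgroup of $L$, then some $z \in Z \cap Z(M)_0$ has $\chi(z) \neq 1$. This element acts by $\chi(z)$ on the stalk cohomology of any parabolic restriction of $IC(\cn_L,\cl^L)$ to $M$. It also acts trivially there, because the connected group $Z(M)_0$ fixes $\cn_M$ pointwise. So the restriction is zero.
\end{Rem}

\subsection{Proof of Theorem \ref{t:main1}}
Since $\tilde{\eta}$ is finite, $\tilde{\eta}_* \shc_{\tilde{\cm}}$ is an ordinary sheaf. The action of $Z$ splits it as
\[
\tilde{\eta}_* \shc_{\tilde{\cm}} = \bigoplus_{\chi \in \hat{Z}} \cf_\chi,
\]
where $\cf_\chi$ is $G$-equivariant with central character $\chi$. Fix $\chi$. It suffices to show that $\mu_* \cf_\chi[d] \cong \A_{\vc_\chi}$.

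\medskip

{\em Step 1.} The sheaf $\cf_\chi$ is the extension by zero of a rank one local system $\cl_\chi$ on the open set
\[
\tilde{\cn}_\chi = \{ [g,x] \in \tilde{\cn} \mid \Delta_\chi \subseteq I(x) \}.
\]

Indeed, the stalk of $\cf_\chi$ at $y = [g,x]$ is the space of $\chi$-eigenfunctions on the $Z$-orbit $\tilde{\eta}^{-1}(y)$. By Lemma~\ref{l:stabilizer}, this orbit is $Z/(Z \cap S_{I(x)})$. By Lemma~\ref{l:character}, the stalk is one-dimensional if $y \in \tilde{\cn}_\chi$ and zero otherwise. In the first case, a nonzero eigenfunction vanishes nowhere on $\tilde{\eta}^{-1}(y)$. As $\tilde{\eta}$ is proper, it extends to a locally constant, nowhere vanishing eigenfunction on the preimage of a neighborhood of $y$. This section trivializes $\cf_\chi$ on that neighborhood.

\medskip

{\em Step 2.} Let $L$ be as in \eqref{e:Levi}, with standard parabolic subgroup $P$, and put
\[
\tilde{\cn}^P = G \times^P (\cn_L + \fu_P), \qquad \tilde{\cn}^P_{\reg} = G \times^P (\co_L^{\reg} + \fu_P).
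\]
Then $\mu = \mu_P \circ \rho$, where $\rho: \tilde{\cn} \to \tilde{\cn}^P$ is the proper map $[g,x] \mapsto [g,x]$. We claim that $\rho_* \cf_\chi$ is the extension by zero of the local system $\dot{\cl}^L$ on $\tilde{\cn}^P_{\reg}$.

The map $\rho$ is a morphism of homogeneous bundles over $G/P$. Over the base point it is
\[
P \times^B \fu \cong \big(L \times^{B \cap L} (\fu \cap \fl)\big) \times \fu_P \longrightarrow \cn_L \times \fu_P,
\]
the product of the Springer resolution of $L$ with the identity of $\fu_P$. By (F1), $\rho$ is an isomorphism over $\tilde{\cn}^P_{\reg}$, and $\rho^{-1}(\tilde{\cn}^P_{\reg}) = \tilde{\cn}_\chi$. Identify these two open sets. Since $\rho_* = \rho_!$, Step 1 shows that $\rho_*\cf_\chi$ is the extension by zero of $\cl_\chi$.

Both $\cl_\chi$ and $\dot{\cl}^L$ are equivariant of rank one with central character $\chi$. By (F1) for $G$, the smooth irreducible variety $\tilde{\cn}_\chi$ contains the dense open orbit $\mu^{-1}(\co_G^{\reg})$, whose stabilizers have component group $Z$. The two local systems are therefore isomorphic on this orbit. Its fundamental group surjects onto that of $\tilde{\cn}_\chi$, so $\cl_\chi \cong \dot{\cl}^L$, proving the claim.

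\medskip

{\em Step 3.} We have $\rho_* \cf_\chi[d] \cong IC(\tilde{\cn}^P, \dot{\cl}^L)$.

Because $\tilde{\cm}$ is a rational homology manifold, its complex orientation gives a $Z$-invariant isomorphism of $\shc_{\tilde{\cm}}[d]$ with its Verdier dual. Duality commutes with proper direct image, so the dual of $\rho_* \cf_\chi[d]$ is $\rho_* \cf_{\chi^{-1}}[d]$. Since $\Delta_{\chi^{-1}} = \Delta_\chi$, Step 2 shows that both complexes have zero stalks outside $\tilde{\cn}^P_{\reg}$. Thus $\rho_* \cf_\chi[d]$ extends $\dot{\cl}^L[d]$ and satisfies the support and cosupport conditions which characterize $IC(\tilde{\cn}^P, \dot{\cl}^L)$.

\medskip

Applying $(\mu_P)_*$ and using \eqref{e:Lusztig}, we obtain $\mu_* \cf_\chi[d] \cong \A_{\vc_\chi}$. \qed

\section{Extended Springer fibers over Levi-regular orbits}\label{sec.Levi}

Theorem~\ref{t:main2} is a consequence of the following geometric statement.

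\begin{Prop}\label{p:free}
If the orbit of $e \in \cn$ is Levi-regular, then $A(e)$ has a free orbit on the set of $d_e$-dimensional irreducible components of $\psi^{-1}(e)$.
\end{Prop}

\begin{proof}
By (F1), after conjugating we may assume that $e = \sum_{\ga \in I} X_\ga$ for some $I \subseteq \Delta$. Let $L = L_I$, with standard parabolic subgroup $P$. Choose $v \in \toric$ with $(v,e) \in \tilde{\fu}$, and put
\[
m = [1,(v,e)] \in \psi^{-1}(e).
\]
The stabilizer $G^m$ consists of the elements $tu \in TU$ which fix both $v$ and $e$. By Lemma~\ref{l:stabilizer}, $tu$ fixes $v$ if and only if $t \in S_I$. Such a $t$ is central in $L$, so it fixes $e$. Hence $G^m = S_I U^e$. Closed subgroups of $U$ are connected, so $G^m$ is connected, and $G^m \subseteq G^e_0$.

Next we find the dimension of the orbit $G^e \cdot m \subseteq \psi^{-1}(e)$. The operator $\ad e$ preserves the decomposition $\fg = \fu_P^- \oplus \fl \oplus \fu_P$, where $\fu_P^-$ is the opposite nilradical. Its kernel on $\fl$ has dimension $n$ by (F1). Its kernels on $\fu_P$ and $\fu_P^-$ have the same dimension $k$, because the Killing form makes these $\fl$-modules dual. Thus $\dim G^e = n + 2k$, so $k = d_e$, and $\dim P^e = n + k$. Since $G^m \subseteq P^e$,
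\[
\dim (G^e \cdot m) \geq \dim G^e - \dim P^e = d_e.
\]
By (F2), equality holds.

The orbit $G^e \cdot m$ is thus smooth, locally closed, and of pure dimension $d_e = \dim \psi^{-1}(e)$. The closures of its connected components are therefore distinct irreducible components of $\psi^{-1}(e)$. As a $G^e$-set, they form a copy of $G^e/(G^e_0 G^m) = A(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
Let $e \in \co$. The variety $\psi^{-1}(e)$ is complete of dimension $d_e$, so $H^{2d_e}(\psi^{-1}(e))$ is the permutation representation of $A(e)$ on its $d_e$-dimensional components. By Proposition~\ref{p:free} it contains the regular representation, and hence contains $\cl_e$. By (F3), $IC(\overline{\co},\cl)$ is a summand of $\psi_*\shc_{\tilde{\cm}}[d]$.

Let $\chi$ be the central character of $\cl$. The Lusztig sheaves in Theorem~\ref{t:main1} have distinct central characters, so all copies of $IC(\overline{\co},\cl)$ in $\psi_*\shc_{\tilde{\cm}}[d]$ lie in $\A_{\vc_\chi}$. Thus $\vc_\chi$ is the cuspidal datum of $(\co,\cl)$, and the multiplicity of $IC(\overline{\co},\cl)$ in $\psi_*\shc_{\tilde{\cm}}[d]$ equals its multiplicity in $\A_{\vc_\chi}$. By Section~\ref{ss.Lusztig}, this is the dimension of the representation assigned to $(\co,\cl)$.
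\end{proof}

\begin{thebibliography}{99}

\bibitem{AHJR2}
P.~Achar, A.~Henderson, D.~Juteau, and S.~Riche, \emph{Modular generalized Springer correspondence II: classical groups}, J. Eur. Math. Soc. \textbf{19} (2017), 1013--1070; arXiv:1404.1096.

\bibitem{AHJR3}
P.~Achar, A.~Henderson, D.~Juteau, and S.~Riche, \emph{Modular generalized Springer correspondence III: exceptional groups}, Math. Ann. \textbf{369} (2017), 247--300; arXiv:1507.00401.

\bibitem{Bonnafe}
C.~Bonnaf\'e, \emph{\'El\'ements unipotents r\'eguliers des sous-groupes de Levi}, Canad. J. Math. \textbf{56} (2004), 246--276.

\bibitem{BM81}
W.~Borho and R.~MacPherson, \emph{Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{292} (1981), 707--710.

\bibitem{BM83}
W.~Borho and R.~MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque \textbf{101--102} (1983), 23--74.

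\bibitem{CG}
N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, Boston, 1997.

\bibitem{Fresse}
L.~Fresse, \emph{On the singularity of some special components of Springer fibers}, J. Lie Theory \textbf{21} (2011); arXiv:1004.4839.

\bibitem{Fulton}
W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. 131, Princeton Univ. Press, 1993.

\bibitem{Graham}
W.~Graham, \emph{Toric varieties and a generalization of the Springer resolution}, in: Facets of algebraic geometry, Vol.~I, Cambridge Univ. Press, 2022; arXiv:1911.09601.

\bibitem{GPR23}
W.~Graham, M.~Precup, and A.~Russell, \emph{A new approach to the generalized Springer correspondence}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2002.12480.

\bibitem{GPR26}
W.~Graham, M.~Precup, and A.~Russell, \emph{Lusztig sheaves, local systems, and the extended Springer resolution}, preprint (2026), arXiv:2611.05629.

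\bibitem{Kostant}
B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem{Lu84}
G.~Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. \textbf{75} (1984), 205--272.

\bibitem{LS}
G.~Lusztig and N.~Spaltenstein, \emph{On the generalized Springer correspondence for classical groups}, in: Algebraic groups and related topics, Adv. Stud. Pure Math. 6, North-Holland, 1985, 289--316.

\bibitem{Russell}
A.~Russell, \emph{Graham's variety and perverse sheaves on the nilpotent cone}, J. Algebra \textbf{557} (2020); arXiv:1111.2343.

\bibitem{Springer}
T.~A.~Springer, \emph{A construction of representations of Weyl groups}, Invent. Math. \textbf{44} (1978), 279--293.

\end{thebibliography}

\end{document}
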